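\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\ba}{^{\rm b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Wall}{\mathsf{Wall}}
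\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\shard}{\mathsf{shard}}
\DeclareMathOperator{\brick}{\mathsf{brick}}
\newcommand{\jirr}{\mathsf{j\mbox{-}irr}\,}
\newcommand{\fLbrick}{\mathsf{f_L\mbox{-}brick}\,}
\newcommand{\fLsbrick}{\mathsf{f_L\mbox{-}sbrick}\,}
\newcommand{\fLwide}{\mathsf{f_L\mbox{-}wide}\,}
\newcommand{\fLswide}{\mathsf{f_L\mbox{-}single\mbox{-}wide}\,}
\newcommand{\fLshard}{\mathsf{f_L\mbox{-}shard}\,}
\newcommand{\fLint}{\mathsf{f_L\mbox{-}shard\mbox{-}int}\,}

\begin{document}
\title{Shard theory for wall-and-chamber structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $g$-finite algebra, Mizuno proved that the shards of the $g$-fan are the semistable regions of the bricks, and that their intersections correspond to the wide subcategories. We remove the finiteness assumption. For any finite dimensional algebra we define shards from the union of the walls in the real Grothendieck group. The semistable region of every left finite brick is a shard, and the poset of left finite wide subcategories is anti-isomorphic to a poset of shard intersections. The $g$-fan cannot replace the union of the walls: we construct two algebras with the same $g$-fan and different shards. Over an algebraically closed field, we also show that semistable regions give a bijection between all stable bricks and all shards if and only if the algebra is $E$-finite.
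\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a finite dimensional algebra over a field $k$. The real Grothendieck group $K_0(\proj A)_\R$ carries two related structures. One is the $g$-fan $\Sigma(A)$, which comes from two-term silting complexes \cite{DIJ}. The other is the wall-and-chamber structure \cite{BST,A2}, whose walls are the semistable regions
$$\Theta(M):=\{\theta\in K_0(\proj A)_\R\mid M\text{ is $\theta$-semistable}\}$$
of the nonzero modules $M$ in the sense of King \cite{Ki}. We write $\Wall(A)$ for the union of the walls. This is just a subset of $K_0(\proj A)_\R$, with no record of the individual walls or of the modules.

Reading introduced \emph{shards} by cutting the hyperplanes of an arrangement into pieces (see \cite{Re}). Thomas \cite{T} identified the shards of a Coxeter arrangement with the semistable regions of the bricks over a preprojective algebra of Dynkin type. This result has been extended in two directions. Dana, Speyer and Thomas \cite{DST} treated a class of real bricks over the infinite dimensional preprojective algebras. Mizuno \cite[Theorems 1.1--1.4]{M} treated all $g$-finite algebras, and recovered their bricks and their poset of wide subcategories from $\Sigma(A)$. His arguments pass from one cone to the next, and they use that the fan is finite and complete.

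The aim of this paper is a shard theory with no assumption on $A$. As usual in $\tau$-tilting theory \cite{A1}, the objects attached to chambers are the \emph{left finite} ones, that is, those generating a functorially finite torsion class. Our first result is the following.

\begin{thm}\label{intro1}
Let $A$ be any finite dimensional algebra. The subset $\Wall(A)$ of $K_0(\proj A)_\R$ determines the following.
\begin{itemize}
\item The poset of functorially finite torsion classes, with its join-irreducible elements.
\item The functorially finite terms in the canonical join representation of each of these torsion classes.
\item The set $\fLbrick A$ of left finite bricks, with their semistable regions.
\item The set $\fLsbrick A$ of left finite semibricks.
\item The set $\fLwide A$ of left finite wide subcategories, with its partial order.
\end{itemize}
\end{thm}

If $A$ is $g$-finite, then $\Wall(A)$ is the union of the non-maximal cones of $\Sigma(A)$, and all bricks, semibricks and wide subcategories are left finite. So Theorem \ref{intro1} contains \cite[Theorem 1.1]{M}.

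We define shards directly from $\Wall(A)$ (Definition \ref{def shard}). We cut each hyperplane at the points where its normal vector is not extremal among the normal vectors of the walls through that point. Convexity then takes the place of paths in the fan. A shard is called left finite if it contains the lower facet of a join-irreducible chamber.

\begin{thm}[Theorem \ref{main1}]\label{intro2}
For any $A$, the semistable region of a left finite brick is a shard, and $\Theta(-)$ is a bijection from $\fLbrick A$ to the set of left finite shards. Each left finite shard has a minimum upper chamber, and these minima are exactly the join-irreducible chambers.
\end{thm}

\begin{thm}[Theorem \ref{main2}]\label{intro3}
For any $A$ and any chamber $T$, let $\Gamma(T)$ be the intersection of the lower shards of $T$. Then $\Theta(-)$ is a poset anti-isomorphism from $\fLwide A$ onto the set of all $\Gamma(T)$, ordered by inclusion.
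\end{thm}

One might hope for two stronger statements. The first is that $\Sigma(A)$ alone determines these shards, as it does in \cite{M}. This is false.

\begin{thm}[Theorem \ref{main3}]\label{intro4}
Over any field, there are monomial algebras $A$ and $A'$ with three simple modules such that $\Sigma(A)=\Sigma(A')$, while the projective brick $P_1$ has different semistable regions over $A$ and over $A'$.
\end{thm}

The second is a bijection involving all shards. Call a brick \emph{stable} if it is $\theta$-stable for some $\theta$, and recall that $A$ is \emph{$E$-finite} if $\Sigma(A)$ covers all lattice points. We find the exact range of this statement. The necessity rests on a recent theorem of Mousavand and Paquette \cite{MP}.

\begin{thm}[Theorem \ref{main4}]\label{intro5}
Let $k$ be algebraically closed. Then $\Theta(-)$ is a bijection from the stable bricks to the shards if and only if $A$ is $E$-finite. If $A$ has two simple modules, this holds if and only if $A$ is $g$-finite.
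\end{thm}

We leave two related conjectures open. Demonet, Iyama and Jasso \cite[Section 6]{DIJ} conjectured that $\Sigma(A)$ always determines the order on the chambers. We recover this order from $\Wall(A)$, and Theorem \ref{intro4} does not refute their conjecture. Demonet's conjecture \cite[Question 3.49]{De} says that $E$-finite algebras are $g$-finite, and we prove it only for two simple modules.

\section{Preliminaries}

We fix notation and state the known results that we use. Modules are finitely generated right modules. Let $n$ be the number of simple $A$-modules, and put $V:=K_0(\proj A)_\R$. The Euler form identifies $K_0(\modu A)_\R$ with the dual of $V$, and we write $\theta(M)$ for the pairing. Thus $[A](M)=\dim_kM$.

\subsection{Stability}

For $\theta\in V$ we put
\begin{align*}
\TT_\theta&:=\{M\mid \theta(N)>0\text{ for all nonzero quotients $N$ of $M$}\},\\
\FF_\theta&:=\{M\mid \theta(L)<0\text{ for all nonzero submodules $L$ of $M$}\},
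\end{align*}
and we define $\oT_\theta$ and $\oF_\theta$ by the corresponding weak inequalities. Then $(\TT_\theta,\oF_\theta)$ and $(\oT_\theta,\FF_\theta)$ are torsion pairs \cite[Section 3.1]{BKT}. The submodules of a fixed $M$ have only finitely many classes in $K_0(\modu A)$. Hence $\{\theta\mid M\in\TT_\theta\}$ and $\{\theta\mid M\in\FF_\theta\}$ are open and convex.

The $\theta$-semistable modules form the wide subcategory $\W(\theta):=\oT_\theta\cap\oF_\theta$. Its simple objects are the $\theta$-stable modules: the nonzero $B$ with $\theta(B)=0$ and $\theta(N)>0$ for all nonzero proper quotients $N$. For $X\subset V$ and $\mathcal C\subset\modu A$, put
$$\W(X):=\bigcap_{\theta\in X}\W(\theta),\qquad \Theta(\mathcal C):=\bigcap_{M\in\mathcal C}\Theta(M).$$
Both maps reverse inclusions. We denote by $\Filt\mathcal C$ the extension closure of $\mathcal C$, and by $\T(\mathcal C)$ the smallest torsion class containing $\mathcal C$. Note that $\Theta(\Filt\mathcal C)=\Theta(\mathcal C)$, and that a brick $B$ is the only brick in $\Filt B$.

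For a stable brick $B$, put
$$H_B:=\{\theta\mid\theta(B)=0\},\qquad \Theta^\circ(B):=\{\theta\mid B\text{ is $\theta$-stable}\}.$$
Then $\Theta^\circ(B)$ is a nonempty open convex subset of $H_B$, with closure $\Theta(B)$. Every nonzero semistable module has a stable quotient, so $\Wall(A)$ is the union of the sets $\Theta^\circ(B)$.

\subsection{Two-term silting complexes and $g$-fans}

A complex $U\in\Kb(\proj A)$ concentrated in degrees $-1,0$ is \emph{presilting} if $\Hom(U,U[1])=0$. It is \emph{silting} if moreover the number $|U|$ of its non-isomorphic indecomposable summands is $n$. Unless stated otherwise, presilting complexes are two-term. Let $C(U)$ be the cone spanned by the classes of the indecomposable summands of $U$, and let $C^\circ(U)$ be its relative interior. These cones form the $g$-fan $\Sigma(A)$. We put $\TT_U:=\Fac H^0(U)$, and write $\nu$ for the Nakayama functor.

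\begin{prop}\label{known1}
Let $U$ be a presilting complex.
\begin{itemize}
\item[(1)] \cite{AIR,DIJ} $U$ is determined by its class $[U]$. In a minimal representative, $U^{-1}$ and $U^0$ have no common indecomposable summand.
\item[(2)] \cite{AIR,AI} $U$ is a summand of a silting complex. The indecomposable summands of a basic silting complex give a $\Z$-basis of $K_0(\proj A)$. The map $T\mapsto\TT_T$ is a bijection from basic silting complexes to functorially finite torsion classes.
\item[(3)] \cite{BST,Y,J} For $\theta\in C^\circ(U)$ we have $\TT_\theta=\TT_U$ and $\FF_\theta=\Sub H^{-1}(\nu U)$. The category
$$\W(\theta)=\W_U:=H^0(U)^\perp\cap{}^\perp H^{-1}(\nu U)$$
has exactly $n-|U|$ simple objects.
\item[(4)] \cite[Theorem 3.17]{A2} The connected components of $V\setminus\overline{\Wall(A)}$ are the cones $C^\circ(T)$ with $T$ silting.
\end{itemize}
\end{prop}

We identify a basic silting complex $T$ with $C(T)$ and call it a \emph{chamber}. The set $\C(A)$ of chambers is ordered by inclusion of the torsion classes $\TT_T$. The algebra is \emph{$g$-finite} if $\C(A)$ is finite. In that case the fan is complete and all torsion classes are functorially finite \cite{DIJ}.

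\subsection{Brick labels}

If $U$ is basic presilting with $|U|=n-1$, we call $U$, or $C(U)$, a \emph{small wall}. It is a facet of exactly two chambers $U^+>U^-$, and these pairs are the cover relations of $\C(A)$ \cite{AIR}. We call $U$ a \emph{lower facet} of $U^+$. By \cite{AIR,DIRRT},
$$\TT_{U^-}=\TT_U,\qquad \W_U=\TT_{U^+}\cap\TT_{U^-}^\perp=\Filt B_U$$
for a unique brick $B_U$, the \emph{label} of $U$. It is stable on $C^\circ(U)$, so $C(U)$ spans $H_{B_U}$. The chamber $U^+$ lies on the same side of this hyperplane as $[A]$. A chamber is \emph{join-irreducible} if it has exactly one lower facet, and $\jirr\C(A)$ denotes the set of these chambers.

\begin{prop}[{\cite[Section 2]{A1}}]\label{known2}
For a chamber $T$, let $\sS(T)$ be the set of labels of its lower facets. Then $\T(\sS(T))=\TT_T$, and we have bijections
$$\xymatrix{\C(A)\ar[r]^-{\sS(-)}&\fLsbrick A\ar[r]^-{\Filt(-)}&\fLwide A.}$$
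\end{prop}

These restrict to bijections between $\jirr\C(A)$, $\fLbrick A$ and the set $\fLswide A$ of left finite wide subcategories with one simple object.

\section{Shards}

In this section we define shards for an arbitrary algebra and show that each small wall lies in exactly one of them. We also recover the order on $\C(A)$ from $\Wall(A)$.

We say that a linear hyperplane $H\subset V$ is \emph{present} at $\theta$ if $\theta$ belongs to an $(n-1)$-dimensional convex subset of $H\cap\Wall(A)$.

\begin{lemm}\label{present}
\begin{itemize}
\item[(1)] If $B$ is a stable brick, then $H_B$ is present at every point of $\Theta(B)$.
\item[(2)] If $H$ is present at $\theta$, then every neighborhood of $\theta$ meets $\Theta^\circ(B)$ for some stable brick $B$ with $H_B=H$.
\end{itemize}
\end{lemm}

\begin{proof}
For (1), take the convex set $\Theta(B)$. In (2), every neighborhood of $\theta$ contains a nonempty open subset of $H$ lying in $\Wall(A)$. There are only countably many hyperplanes of the form $H_{B}$, so this subset has a point $\eta$ on none of those different from $H$. Any $\eta$-stable brick $B$ has the required property.
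\end{proof}

In particular, a hyperplane $H$ that is present somewhere does not contain $[A]$. Let $d_H$ be the linear form with kernel $H$ and $d_H([A])=1$. If $H=H_B$, then $d_H=[B]/\dim_kB$.

\begin{defi}\label{def shard}
\begin{itemize}
\item[(1)] A hyperplane $H$ is \emph{basic} at $\theta$ if it is present at $\theta$ and $d_H$ is not a convex combination of forms $d_{H'}$ with $H'\ne H$ present at $\theta$.
\item[(2)] Let $H\ba$ be the interior, in $H$, of the set of points at which $H$ is basic. A \emph{shard} is the closure $\Sigma$ of a connected component $\Sigma^\circ$ of some $H\ba$. We write $\shard A$ for the set of shards.
\end{itemize}
\end{defi}

The components of $H\ba$ are disjoint and open in $H$, so $\Sigma$ determines $\Sigma^\circ$. For a finite hyperplane arrangement and a general point of a codimension two intersection, condition (1) is Reading's rule that only the two basic hyperplanes are left uncut.

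\begin{exam}
Let $n=2$. The two coordinate axes are the only basic lines at the origin, and at most one line is present at any other point. So the shards are the two axes and the remaining rays of $\Wall(A)$. For the Kronecker algebra, the ray that is not in the $g$-fan is a shard. It is the semistable region of infinitely many bricks.
\end{exam}

The next lemma says that a stable brick cannot become unstable inside a shard.

\begin{lemm}\label{constant}
Let $\Sigma$ be a shard in a hyperplane $H$. Then there is a stable brick $B$ such that $H_B=H$ and $\Theta^\circ(B)$ meets $\Sigma^\circ$. Every such $B$ satisfies $\Sigma^\circ\subset\Theta^\circ(B)$, and hence $\Sigma\subset\Theta(B)$.
\end{lemm}

\begin{proof}
Existence follows from Lemma \ref{present} (2). Let $\theta\in\Theta(B)\cap\Sigma^\circ$, and let $B_1,\dots,B_r$ be the composition factors of $B$ in $\W(\theta)$, with $B_r$ a quotient of $B$. Each $H_{B_i}$ is present at $\theta$, and
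$$d_H=\sum_{i=1}^r\frac{\dim_kB_i}{\dim_kB}\,d_{H_{B_i}}.$$
As $H$ is basic at $\theta$, we get $H_{B_i}=H$ for all $i$. Thus $\eta(B_r)=0$ for $\eta\in\Theta^\circ(B)$, which forces $B_r=B$. So $B$ is $\theta$-stable. Therefore $\Theta^\circ(B)\cap\Sigma^\circ=\Theta(B)\cap\Sigma^\circ$ is nonempty, open and closed in the connected set $\Sigma^\circ$.
\end{proof}

In the other direction, we have the following criterion.

\begin{lemm}\label{criterion}
Let $B$ be a stable brick, $O\subset V$ an open set and $u\in H_B$. Suppose that $u(B')<0$ for every stable brick $B'$ such that $\Theta^\circ(B')$ meets $O$ and $H_{B'}\ne H_B$. Then $\Theta^\circ(B)\cap O\subset H_B\ba$.
\end{lemm}

\begin{proof}
Let $\theta\in\Theta^\circ(B)\cap O$. By Lemma \ref{present}, $H_B$ is present at $\theta$, and any other $H$ present at $\theta$ satisfies $d_H(u)<0=d_{H_B}(u)$. Hence $H_B$ is basic at $\theta$. Finally, $\Theta^\circ(B)\cap O$ is open in $H_B$.
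\end{proof}

The following proposition is the key step. The open set in its proof is a one-sided version of Asai's neighborhood of $C^\circ(U)$ \cite{A2,A3}.

\begin{prop}\label{key}
Each small wall $U$ is contained in a unique shard $\Sigma_U$, and
$$\{\theta\in H_{B_U}\mid\TT_U\subset\oT_\theta\}\ \subset\ \Sigma_U\ \subset\ \Theta(B_U).$$
Moreover, $\W(\Sigma_U)=\Filt B_U$.
\end{prop}

\begin{proof}
Put $B:=B_U$ and $H:=H_B$, and fix $u\in C^\circ(U)$. The set
$$O:=\{\theta\in V\mid H^0(U)\in\TT_\theta\}$$
is open and convex, and it contains $C^\circ(U)$. For $\theta\in O$ we have $\TT_u=\TT_U\subset\TT_\theta$, and hence $\oF_\theta\subset\oF_u$.

Since $B$ is $u$-stable, its proper quotients lie in $\TT_u$, and so in $\TT_\theta$ for all $\theta\in O$. This shows $O\cap H\subset\Theta^\circ(B)$.

Next, let $B'$ be $\theta$-stable for some $\theta\in O$. Then $B'\in\oF_u$, so $u(B')\le0$. If equality holds, then $B'\in\W(u)=\Filt B$, and so $B'\cong B$. Lemma \ref{criterion} now gives $O\cap H\subset H\ba$.

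The convex set $O\cap H$ lies in one component of $H\ba$. Let $\Sigma_U$ be the closure of this component. Then $C(U)\subset\Sigma_U$, and $\Sigma_U\subset\Theta(B)$ by Lemma \ref{constant}. If $\theta\in H$ and $\TT_U\subset\oT_\theta$, then $\theta+\varepsilon u\in O\cap H$ for all $\varepsilon>0$. Hence $\theta\in\Sigma_U$.

Any shard $\Sigma$ containing $C(U)$ lies in $H$. As $C^\circ(U)$ is open in $H$, it meets $\Sigma^\circ$, and thus $\Sigma=\Sigma_U$. Finally,
$$\Filt B\subset\W(\Theta(B))\subset\W(\Sigma_U)\subset\W(u)=\Filt B.\qedhere$$
\end{proof}

\begin{defi}
For a small wall $U$, we call $U^+$ an \emph{upper chamber} of $\Sigma_U$, and $\Sigma_U$ a \emph{lower shard} of $U^+$. A shard is \emph{left finite} if it has a join-irreducible upper chamber. We write $\fLshard A$ for the set of left finite shards.
\end{defi}

By Proposition \ref{known1} (4), these notions depend only on $\Wall(A)$. The same is true of the partial order, even when it is not generated by the cover relations. The argument is a variant of one for TF equivalence in \cite[Section 2]{A2}.

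\begin{prop}\label{order}
Let $T,T'$ be chambers, $\theta\in C^\circ(T)$ and $\theta'\in C^\circ(T')$. Then $T\ge T'$ if and only if $d_H(\theta')\le0$ for every hyperplane $H$ that is present at some point of the segment $[\theta',\theta]$.
\end{prop}

\begin{proof}
Put $M:=H^0(T')$ and $O:=\{\eta\mid M\in\TT_\eta\}$. Then $\theta'\in O$, and $T\ge T'$ if and only if $\theta\in O$.

Suppose $\theta\in O$, so that the segment lies in $O$. By Lemma \ref{present} (2), a hyperplane present on the segment equals $H_B$, where $B$ is $\eta$-stable for some $\eta\in O$. Then $B\in\oF_\eta\subset\oF_{\theta'}$, so $\theta'(B)\le0$.

Suppose $\theta\notin O$, and let $\eta$ be the first point of the segment outside $O$. Then $M\in\oT_\eta\setminus\TT_\eta$. Hence $M$ has a nonzero $\eta$-semistable quotient, and therefore an $\eta$-stable quotient $B$. The hyperplane $H_B$ is present at $\eta$, and $\theta'(B)>0$ because $M\in\TT_{\theta'}$.
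\end{proof}

\section{Shards and semistable regions}

We now show that the inclusions of Proposition \ref{key} are equalities at the lower facet of a join-irreducible chamber. For $T\in\jirr\C(A)$, let $\Sigma(T)$ be its lower shard and $B(T)$ the label of its lower facet.

\begin{thm}\label{main1}
Let $A$ be a finite dimensional algebra.
\begin{itemize}
\item[(1)] For $T\in\jirr\C(A)$, we have $\Sigma(T)=\Theta(B(T))$. In particular, the semistable region of every left finite brick is a shard.
\item[(2)] Every left finite shard $\Sigma$ has a minimum upper chamber $\JJ(\Sigma)$, and $\JJ(\Sigma(T))=T$ for $T\in\jirr\C(A)$.
\item[(3)] The following is a commutative diagram of bijections.
$$\xymatrix@C=60pt{\jirr\C(A)\ar@<.6ex>[r]^{\Sigma(-)}\ar[d]_{B(-)}&\fLshard A\ar@<.6ex>[l]^{\JJ(-)}\ar@<.6ex>[d]^{\W(-)}\\
\fLbrick A\ar[r]_-{\Filt(-)}&\fLswide A\ar@<.6ex>[u]^{\Theta(-)}}$$
\end{itemize}
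\end{thm}

\begin{proof}
Let $T\in\jirr\C(A)$ have lower facet $U$, and put $B:=B(T)$. By Proposition \ref{known2} we have $\TT_T=\T(B)$, and every left finite brick arises in this way.

(1) If $\theta\in\Theta(B)$, then $\theta\in H_B$ and $B\in\oT_\theta$. Hence $\TT_U\subset\TT_T=\T(B)\subset\oT_\theta$. Proposition \ref{key} gives $\Theta(B)=\Sigma_U$.

(2) Let $U'$ be a small wall in $\Sigma(T)=\Theta(B)$. Then $B\in\W_{U'}\subset\TT_{U'^+}$, so $T\le U'^+$. Thus $T$ is the minimum upper chamber of $\Sigma(T)$. By definition, every left finite shard has the form $\Sigma(T)$.

(3) The upper maps are mutually inverse by (2). The left and lower maps are bijective by Proposition \ref{known2}. Finally, $\W(\Sigma(T))=\Filt B$ by Proposition \ref{key}, and $\Theta(\Filt B)=\Sigma(T)$ by (1).
\end{proof}

The $k$-duality gives $\Wall(A^{\rm op})=-\Wall(A)$. So the semistable region of a right finite brick is a shard as well.

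A \emph{canonical join representation} of a torsion class is an irredundant expression of it as a join of torsion classes, such that each term is contained in a term of any other expression as a join. The description of the terms by brick labels is due to Barnard, Carroll and Zhu \cite{BCZ}. In terms of shards it reads as follows.

\begin{cor}\label{join}
Let $\Sigma_1,\dots,\Sigma_r$ be the lower shards of a chamber $T$. Then
$$\TT_T=\bigvee_{i=1}^r\T(\W(\Sigma_i))$$
is a canonical join representation in the lattice of torsion classes. The $i$-th term is functorially finite if and only if $\Sigma_i$ is left finite, and then it equals $\TT_{\JJ(\Sigma_i)}$.
\end{cor}

\begin{proof}
Let $U_i\subset\Sigma_i$ be the lower facet of $T$, with label $B_i$. The $i$-th term is $\T(B_i)$ by Proposition \ref{key}, so the equality follows from Proposition \ref{known2}. It is irredundant because $\Hom(B_j,B_i)=0$ for $j\ne i$.

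In any expression of $\TT_T$ as a join, some term $\mathcal U$ contains a module $M\notin\TT_{U_i}$. The torsion-free quotient of $M$ with respect to $\TT_{U_i}$ is a nonzero object of $\Filt B_i$. Hence $B_i\in\mathcal U$.

If $B_i$ is left finite, then $\Theta(B_i)$ is a left finite shard containing $C(U_i)$, so it is $\Sigma_i$. Conversely, if $\Sigma_i$ is left finite, then $\Filt B_i=\W(\Sigma_i)$ is left finite. In this case $\T(B_i)=\TT_{\JJ(\Sigma_i)}$ by Theorem \ref{main1}.
\end{proof}

\section{Shard intersections}

A brick in a left finite semibrick need not be left finite, so Theorem \ref{main1} does not apply to every lower shard of a chamber. We show that their intersection is still the expected one.

\begin{defi}
For a chamber $T$, let $\Gamma(T)$ be the intersection of its lower shards, where the empty intersection is $V$. We order the set $\fLint A:=\{\Gamma(T)\mid T\in\C(A)\}$ by inclusion.
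\end{defi}

\begin{thm}\label{main2}
Let $A$ be a finite dimensional algebra. The following is a commutative diagram of bijections, and the two right vertical maps are mutually inverse poset anti-isomorphisms.
$$\xymatrix@C=60pt{\C(A)\ar[r]^-{\Gamma(-)}\ar[d]_{\sS(-)}&\fLint A\ar@<.6ex>[d]^{\W(-)}\\
\fLsbrick A\ar[r]_{\Filt(-)}&\fLwide A\ar@<.6ex>[u]^{\Theta(-)}}$$
\end{thm}

\begin{proof}
Let $T=X_1\oplus\cdots\oplus X_n$ be a chamber whose lower facets are $U_i:=T/X_i$ for $1\le i\le r$. Let $B_i$ be the label of $U_i$, and put $\W:=\Filt(B_1,\dots,B_r)$. By Proposition \ref{known2}, and since $\Theta$ and $\W(-)$ reverse inclusions, it suffices to prove $\Gamma(T)=\Theta(\W)$ and $\W(\Gamma(T))=\W$.

Proposition \ref{key} gives $\Gamma(T)\subset\bigcap_i\Theta(B_i)=\Theta(\W)$. Conversely, let $\theta\in\Theta(\W)$. For each $i$ we have $\theta\in H_{B_i}$ and
$$\TT_{U_i}\subset\TT_T=\T(B_1,\dots,B_r)\subset\oT_\theta.$$
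So $\theta\in\Sigma_{U_i}$ by Proposition \ref{key}. This proves the first equality, and also $\W\subset\W(\Gamma(T))$.

Put $u:=\sum_{j>r}[X_j]$. It lies in every $C(U_i)$, and hence in $\Gamma(T)$. It remains to show $\W(u)=\W$. This is a form of Yurikusa's theorem \cite{Y}, and we include a proof.

First we show $\W(u)\subset\TT_T$. Let $N$ be the torsion-free quotient of $M\in\W(u)$ with respect to $\TT_T$. Then $N\in\oF_\theta$ for all $\theta\in C^\circ(T)$, so $[X_j](N)\le0$ for all $j$. As $u(N)\ge0$, we get $[X_j](N)=0$ for $j>r$. Now $[X_j](B_i)$ is zero for $j\ne i$ and positive for $j=i$. Hence $[N]=\sum_{i\le r}c_i[B_i]$ with all $c_i\le0$, and so $N=0$.

Each $B_i$ lies in $\W(u)$. A nonzero proper subobject $L$ of $B_i$ in $\W(u)$ would lie in $\TT_T$, and so would satisfy $\theta(L)\ge0$ on $C(T)$. This is impossible, because $B_i$ is stable on $C^\circ(U_i)$. Thus $B_1,\dots,B_r$ are distinct simple objects of $\W(u)$. By Proposition \ref{known1} (3) there are no others, so $\W(u)=\W$.
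\end{proof}

Theorem \ref{intro1} now follows from Propositions \ref{known1} (4) and \ref{order}, Theorems \ref{main1} and \ref{main2}, and Corollary \ref{join}. In the finite case we recover the results of \cite{M}.

\begin{cor}
If $A$ is $g$-finite, then every shard is left finite, and $\fLint A$ consists of all intersections of shards. The shards coincide with those of \cite{M}.
\end{cor}

\begin{proof}
All bricks and wide subcategories are left finite. For a shard $\Sigma$, Lemma \ref{constant} gives a brick $B$ with $\Sigma\subset\Theta(B)$. The latter is a shard in the same hyperplane, so $\Sigma=\Theta(B)$. An intersection $X$ of shards therefore has the form $\Theta(\mathcal C)$. Hence $X=\Theta(\W(X))$, and this lies in $\fLint A$ by Theorem \ref{main2}. The shards of \cite{M} are also the sets $\Theta(B)$, by \cite[Theorem 1.2]{M}.
\end{proof}

\section{The $g$-fan does not determine the shards}

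In this section we give a family of algebras whose $g$-fans depend only on three integers. The proof is a descent by reflection functors \cite{BGP}, in the spirit of Rudakov's descent for exceptional bundles on the projective plane \cite{Ru}.

For $m\ge3$, let $K_m$ be the path algebra of the quiver with $m$ arrows from a vertex $s$ to a vertex $t$. We write dimension vectors as $(\dim M_s,\dim M_t)$. A module is \emph{regular} if it has no nonzero preprojective or preinjective summand. We use the following classical facts \cite{BGP,Ri}.
\begin{itemize}
\item[(K1)] The indecomposable preprojective or preinjective modules with $\dim M_s<m$ have dimension vectors $(0,1)$, $(1,m)$ and $(1,0)$.
\item[(K2)] Reflection functors preserve regularity, and $\Ext^1(M,R)=0$ for $M$ preprojective and $R$ regular.
\item[(K3)] A presilting complex of class $x[P_s]-y[P_t]$ with $0<2y\le mx$ is the projective resolution of a preprojective module.
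\end{itemize}
For (K3), note that such a complex is either preprojective or a sum of preinjective modules and copies of $P_t[1]$. In the second case $y/x>(m+\sqrt{m^2-4})/2$.

\begin{defi}
Let $\mu\colon F\otimes E\to G$ be a linear map, where $E,F,G$ have dimensions $e,f,g$. Let $\Lambda(\mu)$ be the basic algebra with indecomposable projective modules $P_1,P_2,P_3$ such that $\End(P_i)=k$,
$$\Hom(P_3,P_2)=E,\qquad\Hom(P_2,P_1)=F,\qquad\Hom(P_3,P_1)=G,$$
composition is given by $\mu$, and $\Hom(P_i,P_j)=0$ for $i<j$.

The map $\mu$ makes $R(\mu):=(F,G)$ a $K_e$-module and $L(\mu):=(E,G)$ a $K_f$-module. We call $\mu$ \emph{admissible of type $(e,f,g)$} if $e,f\ge3$, $g>\max(e,f)$, and both modules are regular.
\end{defi}

Note that $\End(P_2\oplus P_3)=K_e$ and $R(\mu)=\rad P_1$. If $\mu$ is admissible, then the map $\iota\colon F\to G\otimes E^*$ induced by $\mu$ is injective, since $R(\mu)$ has no summand of dimension vector $(1,0)$. Let $\mu'\colon G\otimes E^*\to G'$ be the cokernel of $\iota$.

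\begin{lemm}\label{mutation}
If $\mu$ is admissible of type $(e,f,g)$, then $\mu'$ is admissible of type $(e,g,eg-f)$. There is a triangle equivalence
$$\Phi\colon\Kb(\proj\Lambda(\mu'))\to\Kb(\proj\Lambda(\mu))$$
sending the projective modules $P_1',P_2',P_3'$ to $P_1,P_3,S_2[-1]$, where $S_2$ is the top of $P_2$.
\end{lemm}

\begin{proof}
We have $eg-f>2g$. The module $R(\mu')$ is the reflection of $R(\mu)$, so it is regular. The $K_g$-module $L(\mu')=(E^*,G')$ has $\dim E^*<g$. By (K1), we have to exclude summands of three dimension vectors.
\begin{itemize}
\item There is no summand $(0,1)$, because $\mu'$ is surjective.
\item A summand $(1,0)$ would give $0\neq\varphi\in E^*$ with $G\otimes\varphi\subset\iota(F)$. This contradicts $f<g$.
\item A summand $(1,g)$ would give decompositions $E^*=k\varphi\oplus E_1$ and $G'=\mu'(G\otimes\varphi)\oplus\mu'(G\otimes E_1)$, with $\mu'$ injective on $G\otimes\varphi$. Then $\iota(F)=\ker\mu'\subset G\otimes E_1$. A nonzero $z\in E$ annihilated by $E_1$ satisfies $\mu(F\otimes z)=0$. So $z$ spans a summand $(1,0)$ of $L(\mu)$, a contradiction.
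\end{itemize}
Hence $\mu'$ is admissible.

Put $Q:=S_2[-1]$. From the resolution
\begin{equation}\label{res}
0\to E\otimes P_3\to P_2\to S_2\to0
\end{equation}
and the injectivity of $\iota$, we get $\End(Q)=k$, $\Hom(Q,P_3)=E^*$ and $\Hom(Q,P_1)=G'$, with no morphisms in other degrees. There are no morphisms in any degree from $P_1$ or $P_3$ to $Q$. By \eqref{res}, $P_1\oplus P_3\oplus Q$ generates $\Kb(\proj\Lambda(\mu))$. So it is a tilting complex with endomorphism algebra $\Lambda(\mu')$, and $\Phi$ exists by \cite{Ric}.
\end{proof}

\begin{prop}\label{same fan}
For admissible $\mu$, the fan $\Sigma(\Lambda(\mu))$ depends only on the type of $\mu$.
\end{prop}

\begin{proof}
Write $\theta=\sum_i\theta_i[P_i]\in K_0(\proj\Lambda(\mu))$ and $|\theta|=\sum_i|\theta_i|$. We prove the following claim by induction on $|\theta|$, for all types at once. \emph{The existence of a presilting complex $U$ of class $\theta$, and the classes of its indecomposable summands, depend only on $\theta$ and the type.} By Proposition \ref{known1} (1), such a $U$ is unique, and the signs of the $\theta_i$ determine the degrees in which the $P_i$ occur.

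(i) Suppose $\theta_1\le0$. Then $U=P_1[1]^{\oplus|\theta_1|}\oplus U_0$, where $U_0$ has terms in $\add(P_2\oplus P_3)$. Such a sum is presilting if and only if $U_0$ is presilting over $K_e$. So the claim holds.

(ii) Suppose $\theta_2=0$. Then $U$ is a complex over $\End(P_1\oplus P_3)=K_g$, and the claim holds.

(iii) Suppose $\theta=(x_1,x_2,-x_3)$ with all $x_i>0$ and $2x_3\le ex_2$. Presilting complexes remain presilting over quotient algebras, and $K_e$ is the quotient of $\Lambda(\mu)$ by the first vertex. So if $U$ exists, then there is a presilting complex $U_0$ over $K_e$ of class $(x_2,-x_3)$. Conversely, such a $U_0$ is preprojective by (K3), and
$$\Hom(U_0,P_1[1])=\Ext^1_{K_e}(H^0(U_0),R(\mu))=0$$
by (K2). Hence $U=P_1^{\oplus x_1}\oplus U_0$ is presilting. The claim holds.

(iv) Suppose $\theta=(x_1,x_2,-x_3)$ with all $x_i>0$ and $2x_3>ex_2$. By \eqref{res}, $\Phi$ sends
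$$\theta':=(x_1,\ ex_2-x_3,\ -x_2)$$
to $\theta$, and $|\theta'|<|\theta|$. We show that $\Phi$ matches the presilting complexes of these two classes. We use that, over any algebra, two-term complexes are closed under extensions.

A presilting $U$ of class $\theta$ is an iterated extension of copies of $P_1$, $P_2$ and $P_3[1]$. By \eqref{res}, $\Phi^{-1}$ sends each of these to a two-term complex. So $\Phi^{-1}(U)$ is two-term.

Conversely, a presilting $U'$ of class $\theta'$ is an iterated extension of copies of $P_1'$, $P_2'$, $P_2'[1]$ and $P_3'[1]$. Their images $P_1$, $P_3$, $P_3[1]$ and $S_2$ are two-term. So $\Phi(U')$ is two-term.

The map induced by $\Phi$ on Grothendieck groups depends only on $e$, and the type of $\mu'$ depends only on that of $\mu$. So the claim follows from the induction hypothesis for $\theta'$.

(v) In the remaining cases, either $\theta_3\ge0$, or $\theta_1>0$ and $\theta_2,\theta_3<0$. The opposite algebra is obtained by exchanging $E$ and $F$, which preserves admissibility. The duality $\Hom(-,\Lambda(\mu))[1]$ preserves presilting complexes and sends $(\theta_1,\theta_2,\theta_3)$ to $(-\theta_3,-\theta_2,-\theta_1)$. This leads to (i), (iii) or (iv), with the same value of $|\theta|$.
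\end{proof}

Consider the quiver with three arrows $a_1,a_2,a_3\colon1\to2$ and four arrows $b_1,\dots,b_4\colon2\to3$. Let $A$ and $A'$ be the monomial algebras in which the nonzero paths of length two are
\begin{align*}
A&:\quad a_1b_1,\quad a_2b_2,\ a_2b_3,\quad a_3b_1,\ a_3b_2,\ a_3b_4,\\
A'&:\quad a_1b_1,\ a_1b_2,\quad a_2b_2,\ a_2b_3,\quad a_3b_3,\ a_3b_4.
\end{align*}

\begin{thm}\label{main3}
These algebras satisfy $\Sigma(A)=\Sigma(A')$. Over both, $P_1$ is a left finite brick, and $\Theta_A(P_1)\subsetneq\Theta_{A'}(P_1)$. In particular, a small wall of the common fan lies in different shards for $A$ and for $A'$.
\end{thm}

\begin{proof}
Both algebras have the form $\Lambda(\mu)$ with $(e,f,g)=(4,3,6)$. The module $R(\mu)$ is a sum of indecomposable modules of dimension vectors $(1,r_i)$, where $r_i$ counts the nonzero paths $a_ib_j$ for fixed $i$. These numbers are $1,2,3$ for $A$ and $2,2,2$ for $A'$. Similarly, $L(\mu)$ is a sum of indecomposable modules of dimension vectors $(1,1)$ and $(1,2)$. By (K1) both maps $\mu$ are admissible, so the fans agree by Proposition \ref{same fan}.

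The module $P_1$ is a brick, and $\T(P_1)=\Fac P_1$ is functorially finite. It is $\theta$-semistable if and only if $\theta(P_1)=0$ and $R(\mu)\in\oF_\theta$. Hence
$$\Theta(P_1)=\{\theta\mid\theta_1+3\theta_2+6\theta_3=0,\ \ \theta_3\le0,\ \ \theta_2+r\theta_3\le0\},$$
where $r=\min_ir_i$ is $1$ for $A$ and $2$ for $A'$. The inclusion is strict, as the point $(3,3,-2)$ shows. By Theorem \ref{main1} both cones are shards, and the smaller one contains a small wall.
\end{proof}

\section{Shards of $E$-finite algebras}

Finally we determine when all shards correspond to stable bricks. Recall that $A$ is $E$-finite if every element of $K_0(\proj A)$ is the class of a presilting complex.

\begin{lemm}\label{segment}
If $A$ is $E$-finite, then the cone spanned by any two elements of $K_0(\proj A)$ is covered by finitely many cones of $\Sigma(A)$.
\end{lemm}

\begin{proof}
For two-term complexes $X,Y$, put
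$$\epsilon(X,Y):=\dim_k\Hom(X,Y[1])+\dim_k\Hom(Y,X[1]).$$
Represent the two elements by presilting complexes $X,Y$, and use induction on $\epsilon(X,Y)$. If it is zero, then $X\oplus Y$ is presilting and we are done.

Otherwise we may assume that there is a nonzero morphism $h\colon X\to Y[1]$. Complete it to a triangle $Y\to Z_0\to X\to Y[1]$, with $Z_0$ two-term. Since $X$ is presilting, $\Hom(X,Z_0[1])$ is a quotient of $\Hom(X,Y[1])/kh$, and $\Hom(Z_0,X[1])$ embeds in $\Hom(Y,X[1])$. Hence $\epsilon(X,Z_0)<\epsilon(X,Y)$. In the same way, $\epsilon(Z_0,Y)<\epsilon(X,Y)$.

Let $Z$ be the presilting complex of class $[X]+[Y]$. We compare it with $Z_0$ by the usual semicontinuity argument (see \cite{DF}). After adding contractible summands, $Z$ and $Z_0$ have the same terms $P^{-1}$ and $P^0$. Extend scalars to an algebraic closure, which does not change $\epsilon$. The orbit of the differential of $Z$ under $\Aut(P^{-1})\times\Aut(P^0)$ is dense in $\Hom(P^{-1},P^0)$, because the tangent map has cokernel $\Hom(Z,Z[1])=0$. By upper semicontinuity, $\epsilon(X,Z)\le\epsilon(X,Z_0)$ and $\epsilon(Z,Y)\le\epsilon(Z_0,Y)$.

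The induction hypothesis now applies to $(X,Z)$ and $(Z,Y)$. Their two cones cover the given one.
\end{proof}

\begin{thm}\label{main4}
\begin{itemize}
\item[(1)] If $A$ is $E$-finite, then $\Theta(-)$ is a bijection from the isomorphism classes of stable bricks to $\shard A$.
\item[(2)] If $k$ is algebraically closed and $\Theta(-)$ is injective on the isomorphism classes of stable bricks, then $A$ is $E$-finite.
\item[(3)] If $n=2$, then $A$ is $E$-finite if and only if it is $g$-finite.
\end{itemize}
\end{thm}

\begin{proof}
(1) For a presilting complex $U$, the classes of the $n-|U|$ simple objects of $\W_U$ are linearly independent. Indeed, take a chamber containing $C(U)$. It has $n-|U|$ facets containing $C(U)$, and their labels lie in $\W_U$ and have independent classes.

Let $B$ be a stable brick and $\theta\in\Theta^\circ(B)\cap C^\circ(U)$. Then $B$ is simple in $\W_U$. So we can choose $u\in H_B$ that is negative on all the other simple objects. Consider the open neighborhood
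$$O:=\{\eta\mid H^0(U)\in\TT_\eta,\ H^{-1}(\nu U)\in\FF_\eta\}$$
of $\theta$, introduced in \cite{A2}. If $B'$ is $\eta$-stable with $\eta\in O$, then $B'\in\W_U$. Hence $u(B')<0$ unless $B'\cong B$. By Lemma \ref{criterion}, $\theta\in H_B\ba$.

By Lemma \ref{segment}, the segment between two rational points of $\Theta^\circ(B)$ is covered by $\Sigma(A)$, so it lies in $H_B\ba$. Thus all rational points of $\Theta^\circ(B)$ lie in one component $\Sigma^\circ$. They are dense in $\Theta(B)$, and $\Sigma\subset\Theta(B)$ by Lemma \ref{constant}. Therefore $\Theta(B)=\Sigma$ is a shard.

For an arbitrary shard $\Sigma$, Lemma \ref{constant} gives a stable brick $B$ with $\Sigma^\circ\subset\Theta^\circ(B)$. As $\Sigma^\circ$ contains a rational point, it is the component just found. So $\Sigma=\Theta(B)$.

If $\Theta(B)=\Theta(B')$, then $B$ and $B'$ are stable at a common rational point. They are then simple objects of one $\W_U$ with proportional classes, so $B\cong B'$.

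(2) If $A$ is not $E$-finite, then by \cite[Theorem A]{MP} there are infinitely many pairwise non-isomorphic $\theta$-stable bricks of one dimension vector, for some $\theta$. The cone $\Theta(B)$ is determined by the dimension vectors of the quotients of $B$. So only finitely many cones occur for these bricks.

(3) A $g$-finite algebra has a complete fan, so it is $E$-finite. For the converse, apply Lemma \ref{segment} to the four quadrants. This covers $V$ by finitely many cones of $\Sigma(A)$.
\end{proof}

In particular, over an algebraically closed field, Mizuno's bijection $\brick A\to\shard A$ can hold only for $E$-finite algebras. It characterizes $g$-finiteness when $n=2$, and Demonet's conjecture would imply the same for every $n$.

\begin{thebibliography}{DIRRT}
\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.
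\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012), 633--668.
\bibitem[A1]{A1} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. 2020, 4993--5054.
\bibitem[A2]{A2} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021), 107615.
\bibitem[A3]{A3} S. Asai, \emph{The interval neighborhoods in the real Grothendieck groups}, arXiv:2604.17962.
\bibitem[BCZ]{BCZ} E. Barnard, A. Carroll, S. Zhu, \emph{Minimal inclusions of torsion classes}, Algebr. Comb. 2 (2019), 879--901.
\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer, P. Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. 120 (2014), 113--205.
\bibitem[BGP]{BGP} I. N. Bernstein, I. M. Gelfand, V. A. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973), 17--32.
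\bibitem[BST]{BST} T. Br\"ustle, D. Smith, H. Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. 354 (2019), 106746.
\bibitem[DST]{DST} W. Dana, D. E. Speyer, H. Thomas, \emph{Shard modules}, arXiv:2303.16332.
\bibitem[De]{De} L. Demonet, \emph{Combinatorics of mutations in representation theory}, Habilitation thesis, 2017.
\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. 2019, 852--892.
\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.
\bibitem[DF]{DF} H. Derksen, J. Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015), 210--237.
\bibitem[J]{J} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. 2015, 7190--7237.
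\bibitem[Ki]{Ki} A. D. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.
\bibitem[M]{M} Y. Mizuno, \emph{Shard theory for $g$-fans}, arXiv preprint, December 2022.
\bibitem[MP]{MP} K. Mousavand, C. Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.
\bibitem[Re]{Re} N. Reading, \emph{Noncrossing partitions and the shard intersection order}, J. Algebraic Combin. 33 (2011), 483--530.
\bibitem[Ric]{Ric} J. Rickard, \emph{Morita theory for derived categories}, J. Lond. Math. Soc. 39 (1989), 436--456.
\bibitem[Ri]{Ri} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976), 269--302.
\bibitem[Ru]{Ru} A. N. Rudakov, \emph{The Markov numbers and exceptional bundles on $\mathbf P^2$}, Math. USSR-Izv. 32 (1989), 99--112.
\bibitem[T]{T} H. Thomas, \emph{Stability, shards, and preprojective algebras}, Contemp. Math. 705 (2018), 251--262.
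\bibitem[Y]{Y} T. Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. 23 (2018), 35--47.
\end{thebibliography}

\end{document}
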